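\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Ballistic Convergence of Hamiltonian Monte Carlo\\ for Multimodal Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hamiltonian Monte Carlo (HMC) with random durations attains the square-root speed-up over diffusive sampling for a large class of multimodal distributions. The potential may fall below its tangent planes by an arbitrary constant $\delta$. Suppose that its gradient is $L$-Lipschitz and that the target has Poincar\'e constant $1/\lambda$, and let $\kappa=L/\lambda$. Then exact HMC with durations of order $\lambda^{-1/2}$ has spectral gap at least $c\,e^{-20\delta}/(\log\log 16\kappa)^2$ in every dimension $d$. Earlier general bounds of ballistic order require the negative curvature to be $O(\lambda)$, whereas here it may be of order $L$. If the derivatives of orders $2,\dots,p+1$ are bounded, Metropolis-adjusted HMC with the velocity Verlet integrator needs $(\kappa d)^{1/2+1/(2p)}$ gradient evaluations from a warm start, up to logarithms and a factor $e^{O(\delta)}$. The proof combines a transport estimate for small sets with a stopped stochastic localization.
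\end{abstract}

\section{Introduction}

Sampling methods based on random walks need of order $R^2$ steps to cover a distance $R$. Hamiltonian Monte Carlo (HMC) was designed to reduce this to order $R$ by moving along trajectories of a mechanical system. Let $\mu$ be a probability measure on $\R^d$ with density proportional to $e^{-U}$. With randomized durations \cite{BS}, a transition from $x$ proceeds as follows.
\begin{description}
\item[Step 1.] Sample a velocity $\xi\sim N(0,I_d)$ and a duration $\tau$, uniform on $[0,T]$.
\item[Step 2.] Solve $\ddot q=-\nabla U(q)$ with $q_0=x$ and $\dot q_0=\xi$.
\item[Step 3.] Move to $q_\tau$.
\end{description}
Suppose that $\nabla U$ is $L$-Lipschitz and that $\mu$ has Poincar\'e constant $1/\lambda$, and put $\kappa=L/\lambda$. The natural time step for the dynamics is $L^{-1/2}$. A relaxation time of order $\sqrt L/\lambda$ thus corresponds to $\kappa$ steps and is \emph{diffusive}. A relaxation time of order $\lambda^{-1/2}$ corresponds to $\sqrt\kappa$ steps and is \emph{ballistic}.

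Bou-Rabee, Eberle and Zimmer \cite{BEZ} studied whether HMC overcomes diffusive behaviour when $U$ is not convex. They proved a dimension-free Kantorovich contraction under the condition
\begin{equation}\label{eq:BEZ}
(x-y)\cdot(\nabla U(x)-\nabla U(y))\ge K|x-y|^2\qquad\text{whenever }|x-y|\ge\mathcal R .
\end{equation}
Their bound is ballistic when $L\mathcal R^2$ and $L/K$ are both bounded. As $L/K$ grows, their bound on the total integration time is at least of order $LK^{-3/2}$. The ballistic rate has since been established for convex potentials. To our knowledge, it has remained open whether the speed-up survives when the target is both ill-conditioned and multimodal on its shortest length scale.

We show that it does. Our structural hypothesis is that
\begin{equation}\label{eq:delta}
U(y)\ \ge\ U(x)+\nabla U(x)\cdot(y-x)-\delta\qquad\text{for all }x,y\in\R^d .
\end{equation}
The defect $\delta$ is invariant under affine changes of coordinates, and it does not increase when a convex function is added to $U$. Condition \eqref{eq:BEZ} implies \eqref{eq:delta} with $\delta=L\mathcal R^2/2$. Condition \eqref{eq:delta} also holds for Gaussian mixtures with a common covariance matrix, with $\delta$ independent of the conditioning of that matrix. In simplified form, Theorem~\ref{thm:exact} states that for $T=\lambda^{-1/2}$ the transition kernel $\pi$ satisfies
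\[
\gap(\pi)\ \ge\ \frac{c\,e^{-20\delta}}{(\log\log 16\kappa)^2}
\]
with a universal constant $c>0$. Under \eqref{eq:BEZ} the relaxation time is therefore $e^{O(L\mathcal R^2)}K^{-1/2}$, up to the iterated logarithm. The order $\lambda^{-1/2}$ is optimal, and an exponential dependence on $\delta$ is unavoidable.

Theorem~\ref{thm:num} carries the speed-up over to the algorithm used in practice, namely velocity Verlet with an accept/reject step. For smooth potentials its gradient complexity is $\kappa^{1/2+o(1)}$. We know of no earlier algorithm whose proven complexity on this class is sublinear in $\kappa$.

\smallskip
The closest earlier results come from variational hypocoercivity. Cao, Lu and Wang \cite{CLW}, Lu and Wang \cite{LW}, and Eberle and L\"orler \cite{EL} show that if $\nabla^2U\ge-\ell$, then kinetic Langevin dynamics and randomized HMC relax in time $O(\lambda^{-1/2}+\sqrt\ell/\lambda)$. This is ballistic for $\ell=O(\lambda)$ and diffusive for $\ell$ of order $L$. Ballistic decay of relative entropy for convex potentials is due to Lu \cite{Lu} for Langevin dynamics, and to Monmarch\'e and Wang \cite{MW} and Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} for HMC. Bou-Rabee \cite{B} proved acceleration of Metropolis-adjusted HMC for convex potentials; see also \cite{O}. Without convexity, the bounds for adjusted HMC in \cite{CGJ} are linear in $\kappa$, as is the iteration count of the proximal sampler \cite{CCSW,Guo}.

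Our proof bounds the conductance, in three steps.
\begin{enumerate}
\item If HMC rarely leaves a set $A$, then the occupation density of the trajectories started in $A$ nearly satisfies a momentum balance equation.
\item Testing this equation with an optimal transport map shows that the measure of $A$ cannot be small compared with $e^{-5\delta}$. This step adapts the transport argument of \cite{Lu,MW,MSWW} and its use for conductance in \cite{B}. Testing positive tensors with Brenier maps also appears in \cite{Serre}.
\item To exclude large sets, such as one of two modes, we tilt $\mu$ by stochastic localization \cite{Eldan,EM} and stop when the measure of $A$ reaches a prescribed small value. The tilts preserve \eqref{eq:delta}, and on average they preserve the balance equation at a cost independent of the dimension. Step 2 then applies to the tilted measure.
\end{enumerate}
The third step is the main new ingredient. The proof never compares two nearby trajectories, which may separate by a factor $e^{c\sqrt\kappa}$ during a single transition.

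\section{Main results}

\subsection{Hamiltonian Monte Carlo}

Fix $U\in C^2(\R^d)$ with $e^{-U}$ integrable. Let $\gamma=N(0,I_d)$, $\hat\mu=\mu\otimes\gamma$ and $H(x,v)=U(x)+|v|^2/2$. We write $\phi_t=(q_t,p_t)$ for the Hamiltonian flow. \emph{Exact HMC} is the chain described in the introduction, and $\pi$ is its kernel.

The velocity Verlet map with step size $h>0$ is $\Phi(x,v)=(x',v')$, where
\[
x'=x+hv-\tfrac{h^2}2\nabla U(x),\qquad v'=v-\tfrac h2\big(\nabla U(x)+\nabla U(x')\big).
\]
It preserves Lebesgue measure and is inverted by conjugation with $(x,v)\mapsto(x,-v)$. \emph{Adjusted numerical HMC} with parameters $h$ and $N$ stays at $x$ with probability $1/2$. Otherwise it samples $\xi\sim\gamma$ and $k$ uniform on $\{0,\dots,N\}$, and moves to the position of $\Phi^k(x,\xi)$ with probability $1\wedge\exp(H(x,\xi)-H(\Phi^k(x,\xi)))$. Its kernel is denoted by $\pi_h$.

Both kernels are reversible with respect to $\mu$. For a Borel set $A$ we put
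\[
Q(A)=\int_A\pi(x,A^c)\,\mu(dx),\qquad Q_h(A)=\int_A\pi_h(x,A^c)\,\mu(dx).
\]
The letters $c,C$ denote positive universal constants unless stated otherwise.

\subsection{Assumptions}

\begin{assumption}\label{ass}
There are constants $\delta\ge0$ and $0<\lambda\le L$ such that:
\begin{itemize}
\item[(A1)] $\|\nabla^2U(x)\|\le L$ for all $x$.
\item[(A2)] $U$ satisfies \eqref{eq:delta}.
\item[(A3)] $\Var_\mu(f)\le\lambda^{-1}\int|\nabla f|^2d\mu$ for all bounded smooth $f$.
\end{itemize}
\end{assumption}

By (A2), the supremum of the tangent planes of $U$ is a convex function between $U$ and $U+\delta$. Hence $U$ is coercive, and we normalize $\min U=0$. By (A1), $|\nabla U|^2\le2LU$. Throughout,
\begin{equation}\label{eq:alpha}
\kappa=L/\lambda,\qquad \Lambda=\log\log(16\kappa)\ge1,\qquad \alpha=c_0\,e^{-10\delta}/\Lambda,
\end{equation}
where $c_0\le1/10$ is a universal constant fixed in Section~\ref{sec:main}. For numerical HMC we need more derivatives.

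\begin{assumption}\label{ass:smooth}
For an integer $p\ge2$ and some $B\ge1$, we have $U\in C^{p+1}$ and $\|\nabla^jU\|\le BL^{j/2}$ for $3\le j\le p+1$, in the operator norm of multilinear forms.
\end{assumption}

The following examples are verified in Appendix~\ref{app}.

\begin{example}[Strong convexity at large distances]\label{ex:BEZ}
If (A1) and \eqref{eq:BEZ} hold, then Assumption~\ref{ass} holds with $\delta=L\mathcal R^2/2$ and $\lambda=Ke^{-L\mathcal R^2}$.
\end{example}

\begin{example}[Gaussian mixtures]\label{ex:mix}
Let $\mu$ be any mixture of the measures $N(a_i,\Gamma)$, where $|\Gamma^{-1/2}(a_i-a_j)|\le\Delta$ for all $i,j$. Then we may take
\[
\delta=\Delta^2/2,\qquad L=(1+\Delta^2)\|\Gamma^{-1}\|,\qquad \lambda=e^{-\Delta^2}/(2\|\Gamma\|),
\]
and Assumption~\ref{ass:smooth} holds for every $p$, with $B$ depending only on $p$. Take for instance two equally weighted components separated along the stiffest axis of $\Gamma$, with $\Delta>2$ fixed. Then $\nabla^2U$ has a negative eigenvalue of order $L$, and \eqref{eq:BEZ} forces $L\mathcal R^2$ to be of order at least $\kappa$.
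\end{example}

\begin{example}[Further non-convex models]\label{ex:more}
Let $V$ be convex and let $w:\R\to\R$ be a double well with defect $\delta_1$. Then $V(x)+\sum_{i=1}^kw(a_i\cdot x)$ has defect at most $k\delta_1$, for arbitrary vectors $a_i$. If $V$ is also $\ell$-Lipschitz, a mixture of translates of $e^{-V}$ with centres in a set of diameter $\Delta$ has defect at most $2\ell\Delta$. This includes the Laplace mixtures tested numerically in \cite{BEZ}.
\end{example}

\subsection{Spectral gap of exact HMC}

\begin{theorem}[Ballistic convergence of exact HMC]\label{thm:exact}
Suppose that Assumption~\ref{ass} holds, and let $T\ge\lambda^{-1/2}$. Then $Q(A)\ge\alpha\mu(A)$ whenever $\mu(A)\le1/2$. Moreover, for all $f\in L^2(\mu)$ with mean zero,
\[
\|\pi f\|_{L^2(\mu)}\le(1-\alpha^2/2)\,\|f\|_{L^2(\mu)} .
\]
\end{theorem}

We call $T/\gap(\pi)$ the relaxation time. Inserting the constants from Example~\ref{ex:BEZ} gives the following bound in the setting of \cite{BEZ}.

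\begin{corollary}
Suppose that (A1) and \eqref{eq:BEZ} hold, and let $T=e^{L\mathcal R^2/2}K^{-1/2}$. Then the relaxation time of exact HMC is at most $Ce^{11L\mathcal R^2}(\log\log(16L/K))^2\,K^{-1/2}$.
\end{corollary}

\subsection{Gradient complexity of numerical HMC}

A probability measure $\nu_0$ is called $M$-warm if $\nu_0\le M\mu$.

\begin{theorem}[Ballistic convergence of adjusted numerical HMC]\label{thm:num}
Suppose that Assumptions~\ref{ass} and~\ref{ass:smooth} hold. There is $c_1>0$, depending only on $p$ and $B$, with the following property. Let $\nu_0$ be $M$-warm, let $\epsilon\in(0,1/2)$, and set
\[
D=d+\log\frac{2M}{\alpha\epsilon},\qquad h=\frac{c_1\alpha^2}{\sqrt{LD}\,(\kappa D)^{1/(2p)}},\qquad N=\Big\lceil\frac1{h\sqrt\lambda}\Big\rceil .
\]
Then $\|\nu_0\pi_h^n-\mu\|_{\mathrm{TV}}\le\epsilon$ for all $n\ge2\alpha^{-2}\log(2M/\epsilon)$. Thus the number of gradient evaluations needed is at most
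\[
C_{p,B}\;e^{40\delta}\Lambda^4\,(\kappa D)^{\frac12+\frac1{2p}}\,\log(2M/\epsilon).
\]
\end{theorem}

If $x_0$ is any critical point of $U$, then $N(x_0,L^{-1}I_d)$ is $M$-warm with $M=e^\delta(e\kappa)^{d/2}$; see Appendix~\ref{app}. So the same power of $\kappa$ is attained from this explicit initial law, at the price of a factor $d$ and further logarithms.

\subsection{Optimality and dimension dependence}

\emph{a) The time scale.} By stationarity of the flow, the Dirichlet form of $\pi$ at $f$ is at most $\frac12\E[\tau^2]\int|\nabla f|^2d\mu$. If $\lambda$ is the best constant in (A3), this gives $\gap(\pi)\le\min(2,\lambda T^2/6)$. Hence the relaxation time is at least $\sqrt{3/\lambda}$ for every $T$. In high dimension, every algorithm needs of order $\sqrt\kappa$ gradient evaluations already for Gaussian targets \cite{Chewi,ZS}. Without regularity of the Hessian, adjusted Verlet HMC can need of order $\kappa^{2/3}$ evaluations, up to logarithms, even for convex $U$ \cite{B}.

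\smallskip\noindent
\emph{b) The defect.} Let $e^{-U(x)}=e^{-(x-a)^2/2}+e^{-(x+a)^2/2}$ on $\R$, so that we may take $\delta=2a^2$. A trajectory that changes sign has $H\ge U(0)=a^2/2-\log2$, and $\int e^{H/2}d\hat\mu$ is bounded uniformly in $a$. Hence $\gap(\pi)\le Ce^{-\delta/8}$ for every $T$.

\smallskip\noindent
\emph{c) Limitations.} The dimension does not appear in Theorem~\ref{thm:exact}, but $\delta$ may depend on it. For a product of $d$ double wells, $\delta$ is of order $d$. We have not optimized the constant in the exponent, and we do not know whether the factor $\Lambda$ is needed. Our bounds concern $L^2$ and total variation, and we do not claim a Kantorovich contraction.

\section{A priori estimates}

Assumption~\ref{ass} is in force from now on. The results of this section are proved in Section~\ref{sec:proofs}.

\subsection{Bounds for balanced densities}

\begin{definition}
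Let $r\ge0$. A triple of measurable maps $G:\R^{2d}\to[0,2]$ and $g,b:\R^d\to\R^d$ is \emph{$r$-balanced} if $b\in L^2(\mu)$, each $g(x)$ lies in the convex hull of $\{\nabla U(x'):|x'-x|\le r\}$, and
\begin{equation}\label{eq:bal}
\int G(x,v)\,\big(v\cdot\nabla Y(x)\,v-g(x)\cdot Y(x)\big)\,d\hat\mu=\int b\cdot Y\,d\mu\qquad\text{for all }Y\in C_c^\infty(\R^d,\R^d).
\end{equation}
\end{definition}

Equation \eqref{eq:bal} is the momentum balance for a gas with density $G\hat\mu$, force $-g$ and source $b$. Both main theorems rest on the fact that a balanced density with a small source cannot be close to the indicator of a set of positions.

\begin{theorem}\label{thm:core}
Let $(G,g,b)$ be $r$-balanced with $Lr^2\le1$, and let $\mu(A)\le1/2$. Then
\[
\mu(A)\le Ce^{10\delta}\Big(\Lambda\,\|G-\one_A\|_{L^2(\hat\mu)}^2+\lambda^{-1}\|b\|_{L^2(\mu)}^2+Lr^2\int G\,d\hat\mu\Big).
\]
\end{theorem}

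Fix such a triple and a set $A$. Define functions of $x$ by
\[
F=\int G\,d\gamma,\qquad \Sigma=\int G\,v\otimes v\,d\gamma,\qquad\sigma=\Sigma-FI,\qquad\Theta=\int|G-\one_A(x)|^2d\gamma .
\]
Bessel's inequality for the Hermite polynomials of degree at most two gives
\begin{equation}\label{eq:bessel}
(F-\one_A)^2+\Big|\int Gv\,d\gamma\Big|^2+\tfrac12\|\sigma\|_{\mathrm{HS}}^2\le\Theta .
\end{equation}
For $t>0$ and $\theta\in\R^d$, let $\nu=\nu_{t,\theta}$ be the probability measure $e^{-V}dx$ with
\[
V(x)=U(x)+t|x|^2/2-\theta\cdot x+\mathrm{const}.
\]
The density $w=d\nu/d\mu$ is smooth, and $\nabla w=w\zeta$ with $\zeta(x)=\theta-tx$. Applying \eqref{eq:bal} to $wY$ yields
\begin{equation}\label{eq:baltilt}
\int\big(\Sigma:\nabla Y-F\,(g-\zeta)\cdot Y\big)\,d\nu=\int\beta\cdot Y\,d\nu,\qquad\text{where }\beta=b-\sigma\zeta .
\end{equation}
Here a colon denotes the Hilbert--Schmidt product. We measure the error under $\nu$ by
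\[
\mathcal E(t,\theta)=\int\big(\Theta+t^{-1}|\beta|^2\big)\,d\nu .
\]
The next two lemmas bound $\mathcal E$ from below, first when $A$ is small and then when $V$ is convex. Set
\[
m=e^{-5\delta-15}.
\]

\begin{lemma}\label{lem:OT}
If $Lr^2\le1$ and $\nu_{t,\theta}(A)=m$, then $\mathcal E(t,\theta)\ge m^2/4$.
\end{lemma}

\begin{lemma}\label{lem:bochner}
If $t=2L$, then $\nu(A)(1-\nu(A))\le8\,\mathcal E(t,\theta)+8Lr^2\int F\,d\nu$.
\end{lemma}

\subsection{Bounds for velocity Verlet}

\begin{lemma}\label{lem:energy}
Let $D\ge1$.
\begin{itemize}
\item[(i)] $\hat\mu(H>4D)\le e^{\delta}\,8^{d/2}e^{-2D}$.
\item[(ii)] Suppose that Assumption~\ref{ass:smooth} holds, and let $\eta=h\sqrt{LD}$. There is $C_*\ge1$, depending only on $p$ and $B$, such that if $C_*(\eta^2+N\eta^{p+1})\le1$, then
\[
|H(\Phi^kz)-H(z)|\le C_*(\eta^2+N\eta^{p+1})\qquad\text{whenever }H(z)\le4D,\ 0\le k\le N .
\]
\end{itemize}
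\end{lemma}

\section{Proofs of a priori bounds}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:OT}]
Suppose that $\mathcal E=\mathcal E(t,\theta)<m^2/4$. Then $\int|F-\one_A|\,d\nu\le m/2$ by \eqref{eq:bessel}, so $Z=m+\int F\,d\nu$ lies in $[3m/2,5m/2]$. We add a small multiple of the equilibrium density and normalize:
\[
\rho=\frac{F+m}Ze^{-V},\quad S=\frac{\Sigma+mI}Ze^{-V},\quad f=\frac{F(g-\zeta)+m\nabla V}Ze^{-V},\quad j=\frac\beta Ze^{-V}.
\]
Then $\rho$ is a positive probability density and $0<S\le(3/m)\rho I$. By \eqref{eq:baltilt},
\begin{equation}\label{eq:pde}
-\dv S=f+j\qquad\text{in the sense of distributions.}
\end{equation}
We derive contradictory bounds for the relative entropy $\KL(\rho\,|\,\nu)$.

\smallskip\noindent
\emph{(i) Lower bound.} We have $\int_A\rho\ge(m/2)/Z\ge1/5$ and $\nu(A)=m$. By data processing,
\begin{equation}\label{eq:KLlow}
\KL(\rho\,|\,\nu)\ge\tfrac15\log(1/m)-\log2>\delta+2 .
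\end{equation}

\noindent
\emph{(ii) Size of the errors.} For positive definite $P$ let $J(P)=\tr P-d-\log\det P$. The matrix $S/\rho$ is the second moment matrix of the velocity law $\frac{G+m}{F+m}\gamma$. Gaussians maximize entropy for given second moments, so $J(S/\rho)$ is at most twice the relative entropy of this law with respect to $\gamma$. Bounding relative entropy by the $\chi^2$-divergence gives $J(S/\rho)\le2\Theta/(F+m)^2$. Hence
\begin{equation}\label{eq:errors}
\int\Big(\rho J(S/\rho)+\frac{|j|^2}{t\rho}\Big)dx\le\frac1{Zm}\int\Big(2\Theta+\frac{|\beta|^2}t\Big)d\nu\le\frac{4\mathcal E}{3m^2}\le\frac13 .
\end{equation}

\noindent
\emph{(iii) Mollification.} Convolve $\rho,S,f,j$ with a smooth probability density supported in the ball of radius $\varepsilon$, and keep the same names. Equation \eqref{eq:pde} now holds pointwise, and the bounds on $S$ persist. The bound $1/3$ in \eqref{eq:errors} persists as well, because the integrand on the left is convex and homogeneous of degree one in $(\rho,S,j)$. Moreover,
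\[
f(x)/\rho(x)=\tilde g+t\tilde x-\theta,
\]
where $|\tilde x-x|\le\varepsilon$ and $\tilde g$ is a convex combination of gradients $\nabla U(x')$ with $|x'-x|\le r+\varepsilon$. For each such $x'$ and every $y$, (A1) and (A2) give
\[
U(x)-U(y)\le\nabla U(x')\cdot(x-y)+\delta+L(r+\varepsilon)^2/2 .
\]
We add the quadratic part of $V$ and use $\varepsilon|x-y|\le|x-y|^2/4+\varepsilon^2$. For small $\varepsilon$ we obtain
\begin{equation}\label{eq:subgrad}
\frac{f(x)}{\rho(x)}\cdot(x-y)\ge V(x)-V(y)+\frac t4|x-y|^2-\delta-1\qquad\text{for all }x,y .
\end{equation}

\noindent
\emph{(iv) Upper bound.} Both $\rho\,dx$ and $\nu$ have finite second moments. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex function $\psi$ such that $\nabla\psi$ maps $\rho\,dx$ to $\nu$ and
\[
\rho=e^{-V(\nabla\psi)}\det\nabla^2\psi\qquad\text{almost everywhere.}
\]
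Here $\nabla^2\psi$ is the absolutely continuous part of the Hessian, and $\psi$ is finite on $\R^d$ because $\rho>0$. Let $X(x)=x-\nabla\psi(x)$. Then, almost everywhere,
\begin{align*}
f\cdot X&\ge\rho\,\big(\log(\rho e^V)-\log\det\nabla^2\psi+\tfrac t4|X|^2-\delta-1\big),\\
j\cdot X&\ge-\tfrac t4\rho|X|^2-|j|^2/(t\rho),\\
S:(I-\nabla^2\psi)+\rho\log\det\nabla^2\psi&\le\rho J(S/\rho).
\end{align*}
The first line is \eqref{eq:subgrad} with $y=\nabla\psi(x)$, and the second is Young's inequality. The third holds because $P\mapsto\rho\log\det P-S:P$ is maximal at $P=\rho S^{-1}$. Together they give
\begin{equation}\label{eq:pointwise}
S:(I-\nabla^2\psi)-(f+j)\cdot X\le\rho J(S/\rho)+\frac{|j|^2}{t\rho}+(\delta+1)\rho-\rho\log(\rho e^V).
\end{equation}
Let $\chi_n\uparrow1$ be nonnegative smooth cutoff functions with $|\nabla\chi_n|\le C/n$. Multiply \eqref{eq:pde} by $\chi_nX$ and integrate by parts. The singular part of the Hessian of $\psi$ is positive semidefinite and $S\ge0$, so
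\[
\int\chi_n\big(S:(I-\nabla^2\psi)-(f+j)\cdot X\big)\,dx\ge-\int X\cdot S\nabla\chi_n\,dx .
\]
The right side tends to zero, since $S\le(3/m)\rho I$ and $\int\rho|X|<\infty$. The negative part of $\rho\log(\rho e^V)$ is at most $e^{-V}$ and thus integrable. Hence \eqref{eq:pointwise} and \eqref{eq:errors} give $\KL(\rho\,|\,\nu)\le\delta+4/3$ for the mollified density. By lower semicontinuity as $\varepsilon\downarrow0$, the same bound holds for the original density. This contradicts \eqref{eq:KLlow}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
Let $\mathcal L=\Delta-\nabla V\cdot\nabla$ and $u\in C_c^\infty(\R^d)$. All norms below are in $L^2(\nu)$. Taking $Y=\nabla u$ in \eqref{eq:baltilt} gives
\[
\int F\,\mathcal Lu\,d\nu=\int\Big(\big(\beta+F(g-\nabla U)\big)\cdot\nabla u-\sigma:\nabla^2u\Big)d\nu .
\]
Since $\nabla^2V\ge L$, Bochner's formula gives $\|\nabla^2u\|^2+L\|\nabla u\|^2\le\|\mathcal Lu\|^2$. The functions $\mathcal Lu$ are dense among the functions of mean zero in $L^2(\nu)$ \cite[Lemma 3]{CFM}. Using $|g-\nabla U|\le Lr$, $F\le2$ and \eqref{eq:bessel}, we conclude that
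\[
\Var_\nu(F)\le\|\sigma\|^2+L^{-1}\|\beta+F(g-\nabla U)\|^2\le\int\big(2\Theta+4t^{-1}|\beta|^2+4Lr^2F\big)\,d\nu .
\]
The claim follows from $\Var_\nu(\one_A)\le2\Var_\nu(F)+2\int\Theta\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $x_*\sim\mu$, let $W$ be an independent Brownian motion in $\R^d$, and put $\theta_t=tx_*+W_t$. Let $(\mathcal F_t)$ be the filtration generated by $\theta$. By Bayes' formula, the conditional law of $x_*$ given $\mathcal F_t$ is $\mu_t=\nu_{t,\theta_t}$; see \cite{EM}. In particular $m_t=\mu_t(A)$ is a continuous martingale. Define
\[
\tau=2L\wedge\inf\{t\ge\lambda:m_t=m\}.
\]
By optional stopping, $\mu_\tau$ is the conditional law of $x_*$ given $\mathcal F_\tau$. We have $m_\tau=m$ or $\tau=2L$, so Lemma~\ref{lem:OT} or Lemma~\ref{lem:bochner} applies. In both cases
\begin{equation}\label{eq:stop}
m_\tau(1-m_\tau)\le\frac4m\,\mathcal E(\tau,\theta_\tau)+8Lr^2\int F\,d\mu_\tau .
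\end{equation}
We bound the expectations of the two sides.

\smallskip\noindent
\emph{(i) The left side.} We first show that half of the variance survives until time $\lambda$; this is a case of the inequality in \cite{KO}. The variable $m_\lambda$ is a bounded function of $\theta_\lambda=\lambda x_*+W_\lambda$. Let $u(x)=\E[m_\lambda\,|\,x_*=x]$. Gaussian integration by parts gives $|\nabla u(x)|^2\le\lambda\Var(m_\lambda\,|\,x_*=x)$. By (A3),
\[
\Var_\mu(u)\le\E\Var(m_\lambda\,|\,x_*)=\Var(m_\lambda)-\Var_\mu(u).
\]
Also $\Var(m_\lambda)=\mathrm{Cov}_\mu(\one_A,u)$. The Cauchy--Schwarz inequality now gives $\Var(m_\lambda)\le\frac12\Var_\mu(\one_A)$, and hence
\[
\E[m_\lambda(1-m_\lambda)]=\Var_\mu(\one_A)-\Var(m_\lambda)\ge\mu(A)/4 .
\]
If $m_\lambda>m$, then $m_\tau\ge m$ by continuity, and $\E[m_\tau(1-m_\tau)\,|\,\mathcal F_\lambda]\ge m(1-m_\lambda)$. If $m_\lambda\le m$, then $m_\tau\le m$, and the conditional expectation is at least $(1-m)m_\lambda$. In both cases it is at least $m\,m_\lambda(1-m_\lambda)$. Therefore
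\begin{equation}\label{eq:left}
\E[m_\tau(1-m_\tau)]\ge m\,\mu(A)/4 .
\end{equation}

\noindent
\emph{(ii) The right side.} At the point $x_*$, the field $\zeta$ associated with $(\tau,\theta_\tau)$ equals $\theta_\tau-\tau x_*=W_\tau$. Since $\tau\ge\lambda$,
\begin{align*}
\E\,\mathcal E(\tau,\theta_\tau)&=\E\Big[\Theta(x_*)+\frac{|b(x_*)-\sigma(x_*)W_\tau|^2}\tau\Big]\\
&\le\int\Theta\,d\mu+\frac2\lambda\|b\|_{L^2(\mu)}^2+2\,\E\sup_{\lambda\le t\le2L}\frac{|\sigma(x_*)W_t|^2}t .
\end{align*}
For a scalar Brownian motion $W^1$ and $a,y>0$, the supremum of $(W^1_t)^2/t$ over $[a,2a]$ exceeds $y$ with probability at most $2e^{-y/4}$. The interval $[\lambda,2L]$ is covered by at most $2+\log_2\kappa$ such intervals. A union bound gives
\[
\E\sup_{\lambda\le t\le2L}(W_t^1)^2/t\le C\Lambda .
\]
Now condition on $x_*$, which is independent of $W$, and diagonalize $\sigma(x_*)$. Summing over the eigendirections gives the bound $C\Lambda\|\sigma(x_*)\|^2_{\mathrm{HS}}$ for the conditional expectation of the supremum. By \eqref{eq:bessel},
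\begin{equation}\label{eq:right}
\E\,\mathcal E(\tau,\theta_\tau)\le C\Lambda\|G-\one_A\|_{L^2(\hat\mu)}^2+2\lambda^{-1}\|b\|^2_{L^2(\mu)} .
\end{equation}
Finally, $\E\int F\,d\mu_\tau=\int G\,d\hat\mu$ and $m^{-2}=e^{30}e^{10\delta}$. The theorem follows from \eqref{eq:stop}, \eqref{eq:left} and \eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
(i) Let $U(x_0)=0$. Apply \eqref{eq:delta} at $x_0+y$ to the two points $x_0$ and $x_0+2y$, and add. This gives $U(x_0+y)\le\delta+U(x_0+2y)/2$, so $\int e^{-U/2}\le2^de^\delta\int e^{-U}$. Hence $\int e^{H/2}d\hat\mu\le e^\delta8^{d/2}$, and Markov's inequality applies.

(ii) We use backward error analysis and check that the constants do not depend on $d$. By rescaling, assume $L=1$. Let $U_0(v)=|v|^2/2$. Consider a tree with $j$ edges whose vertices are labelled $U$ or $U_0$, with different labels at adjacent vertices. Place the tensor $\nabla^iU(x)$ or $\nabla^iU_0(v)$ at each vertex of degree $i$, and contract along the edges. We call the result a \emph{tree term of order $j$}. Tree terms have two properties.
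\begin{itemize}
\item The Poisson bracket of tree terms of orders $j$ and $j'$ is a signed sum of tree terms of order $j+j'+1$. The number of summands is bounded in terms of $j$ and $j'$.
\item A tree with $j\ge2$ edges has at most $j$ leaves. Contracting from the leaves inwards therefore bounds a tree term of order $2\le j\le p+1$ by $C_{p,B}(1+|v|+|\nabla U|)^j$.
\end{itemize}
The symmetric Baker--Campbell--Hausdorff formula \cite[Sections III.4, III.5 and IX.3]{HLW} provides a formal series $H+\sum_{j\ge2}h^jH_j$ that is invariant under $\Phi$. Each $H_j$ is a universal linear combination of iterated brackets with $j+1$ factors $U$ or $U_0$, and hence of tree terms of order $j$. Let $\tilde H$ be the truncation to $j\le p$.

The map $\Phi$ is the composition of the flows of $U$, $U_0$ and $U$ for times $h/2$, $h$ and $h/2$. Expand $\tilde H\circ\Phi-\tilde H$ by Taylor's formula along these three flows in turn. Each differentiation is a bracket with $U$ or $U_0$, and the terms up to order $h^p$ cancel. The remainder is $h^{p+1}$ times a bounded combination of tree terms of order $p+1$, evaluated at intermediate points.

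If $H(z)\le5D$ and $\eta\le1$, then $|v|+|\nabla U|\le C\sqrt D$ at all of these points, including $z$ and $\Phi z$. Hence $|\tilde H(\Phi z)-\tilde H(z)|\le C_{p,B}\eta^{p+1}$, and $|\tilde H-H|\le C_{p,B}\eta^2$ at $z$ and at $\Phi z$. The claim follows by induction on $k$, since the asserted bound keeps $H(\Phi^kz)\le4D+1\le5D$.
\end{proof}

\section{Proofs of main results}\label{sec:main}

The constants $C$ in this section do not depend on $c_0$. We fix $c_0$ small enough for both proofs.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\mu(A)\le1/2$. Let $G_t$ be the density, with respect to $\hat\mu$, of the image of $\one_A\hat\mu$ under $\phi_t$. The flow preserves $\hat\mu$, so $0\le G_t\le1$. Define
\begin{equation}\label{eq:G}
G=\int_0^T\frac{2(T-t)}{T^2}G_t\,dt,\qquad\bar G=\frac1T\int_0^TG_t\,dt,\qquad b=\frac2T\int\bar Gv\,d\gamma .
\end{equation}
For $Y\in C_c^\infty(\R^d,\R^d)$,
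\begin{equation}\label{eq:virial}
\frac d{dt}\big(p_t\cdot Y(q_t)\big)=p_t\cdot\nabla Y(q_t)\,p_t-\nabla U(q_t)\cdot Y(q_t).
\end{equation}
Multiply by $2(T-t)/T^2$, integrate by parts in $t$, and integrate over the initial conditions with respect to $\one_A\hat\mu$. The boundary term at $t=0$ vanishes because $G_0$ is even in $v$. Hence $(G,\nabla U,b)$ is $0$-balanced.

Both $G$ and $\bar G$ take values in $[0,1]$ and have integral $\mu(A)$. Moreover, $G\le2\bar G$ and $\int\one_{A^c}\bar G\,d\hat\mu=Q(A)$. Therefore
\[
\|\bar G-\one_A\|_{L^2(\hat\mu)}^2\le\|\bar G-\one_A\|_{L^1(\hat\mu)}=2Q(A),\qquad\|G-\one_A\|_{L^2(\hat\mu)}^2\le4Q(A).
\]
By \eqref{eq:bessel} applied to $\bar G$, we get $\|b\|_{L^2(\mu)}^2\le8Q(A)/T^2\le8\lambda Q(A)$. Theorem~\ref{thm:core} now gives $\mu(A)\le Ce^{10\delta}\Lambda Q(A)$. This is the first assertion if $c_0\le1/C$.

Cheeger's inequality \cite{LSok} gives $\gap(\pi)\ge\alpha^2/2$. It remains to bound the spectrum from below. Regarding $f$ as a function on phase space, we have
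\[
\langle f,\pi f\rangle_{L^2(\mu)}=\frac1T\int_0^T\langle f,f\circ\phi_t\rangle_{L^2(\hat\mu)}\,dt .
\]
By the spectral theorem for the unitary group of the flow, this is at least $\|f\|^2\inf_{y}\frac{\sin y}y\ge-\|f\|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
Put $s=\epsilon/(2M)$, $\eta=h\sqrt{LD}$ and $T=Nh\ge\lambda^{-1/2}$. For $c_1\le1$ we have $\eta\le c_1\alpha^2$ and $N\eta^{p+1}\le2\sqrt{\kappa D}\,\eta^p\le2c_1\alpha^2$. Also $D=d+\log(1/(\alpha s))$ and $\alpha\le e^{-\delta}$. For small $c_1$, Lemma~\ref{lem:energy} therefore gives
\begin{equation}\label{eq:good}
\hat\mu(H>4D)\le\alpha s,\qquad|H(\Phi^kz)-H(z)|\le\alpha\quad\text{if }H(z)\le4D,\ k\le N .
\end{equation}
Fix $A$ with $s\le\mu(A)\le1/2$. We show that $Q_h(A)\ge\alpha\mu(A)$. Write $\Phi^kz=(x_k,v_k)$, and let
\[
E=\{z:x_0\in A,\ H(z)\le4D\},\qquad\ell_k=\hat\mu(z\in E:x_k\notin A),\qquad R=Q_h(A)+\alpha\mu(A).
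\]
By \eqref{eq:good}, proposals from $E$ are accepted with probability at least $e^{-\alpha}$. Hence
\begin{equation}\label{eq:avg}
\frac1N\sum_{k=0}^N\ell_k\le CQ_h(A).
\end{equation}

\noindent
\emph{(i) Short Gaussian steps rarely leave $A$.} For $\xi\sim\gamma$ let $\omega(u)=\int_A\mathbb P(x+u\xi\notin A)\,\mu(dx)$. We claim that
\begin{equation}\label{eq:short}
\omega(u)\le CR\qquad\text{for }|u|\le h .
\end{equation}
Let $1\le k\le N$. If $z\in E$ and $x_1\notin A$, then either $x_k\notin A$, or the reversed trajectory from $(x_k,-v_k)$ starts in $A$ and lies outside $A$ after $k-1$ steps. By volume preservation and \eqref{eq:good},
\[
\ell_1\le\ell_k+e^\alpha(\ell_{k-1}+\alpha s).
\]
Averaging over $k$ gives $\ell_1\le CR$. If $U(x)\le4D$, the laws of $x+h\xi$ and $x+h\xi-h^2\nabla U(x)/2$ differ by at most $h|\nabla U(x)|\le C\eta$ in total variation. Hence $\omega(h)\le CR$.

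For $|u|\le h$, let $\xi'$ be an independent copy of $\xi$, and put
\[
x'=x+u\xi,\qquad y=x+u\xi/2+\sqrt{h^2-u^2/4}\;\xi' .
\]
Both $y-x$ and $x'-y$ have law $N(0,h^2I_d)$. If $x\in A$ and $x'\notin A$, then either $y\notin A$, or $y\in A$ and $x'\notin A$. The first case contributes at most $\omega(h)$. In the second case we use
\[
e^{-U(x)}\le e^{-U(y)}+e^{-U(x)}\min\big(1,(U(y)-U(x))_+\big)
\]
and the translation invariance of Lebesgue measure. This gives
\[
\omega(u)\le2\omega(h)+\int_A\min\big(1,h|\nabla U|+Lh^2d\big)\,d\mu\le CR,
\]
which proves \eqref{eq:short}.

\smallskip\noindent
\emph{(ii) A balanced triple.} We interpolate the Verlet orbit by a quadratic spline. For $t=kh+u\in[0,T]$ with $|u|\le h/2$, set
\[
q_t=x_k+uv_k-\Big(\frac{u^2}2+\frac{h^2}8\Big)\nabla U(x_k),\qquad p_t=v_k-u\nabla U(x_k).
\]
At $t=(k+\frac12)h$, both adjacent formulas give $q_t=(x_k+x_{k+1})/2$ and $p_t=(x_{k+1}-x_k)/h$. So the path is continuous, with $\dot q_t=p_t$ and $\dot p_t=-\nabla U(x_k)$. Thus \eqref{eq:virial} holds with $\nabla U(x_k)$ in place of $\nabla U(q_t)$.

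Since $q_t-up_t=x_k+(u^2/2-h^2/8)\nabla U(x_k)$, the map $z\mapsto(q_t,p_t)$ is a diffeomorphism with Jacobian determinant at least $(1-h^2L/8)^d\ge1-\eta^2$. For $z\in E$ we have $H(x_k,v_k)\le5D$, and a first order Taylor expansion of $U$ gives
\[
|q_t-x_k|\le r:=3h\sqrt D,\qquad|H(q_t,p_t)-H(x_k,v_k)|\le C\eta^2 .
\]
Let $G_t$ be the density, with respect to $\hat\mu$, of the image of $\one_E\hat\mu$ under $z\mapsto(q_t,p_t)$. By \eqref{eq:good}, $0\le G_t\le1+3\alpha$ for small $c_1$. Again $G_0$ is even in $v$.

Define $G$, $\bar G$ and $b$ by \eqref{eq:G}. Let $g(x)$ be the conditional mean of $\nabla U(x_k)$ given $q_t=x$, under the measure $2T^{-2}(T-t)\,dt\otimes\one_E\hat\mu$. Where this is undefined, put $g=\nabla U$. The computation following \eqref{eq:virial} shows that $(G,g,b)$ is $r$-balanced, and $Lr^2=9\eta^2\le\alpha$.

\smallskip\noindent
\emph{(iii) Distance to the indicator.} If $U(x)\le5D$, the shift by $(u^2/2+h^2/8)\nabla U(x)$ changes the law of $x+u\xi$ by at most $C\min(1,\eta h/|u|)$ in total variation. Distinguishing the cases $x_k\notin A$ and $x_k\in A$, we obtain
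\[
\hat\mu(z\in E:q_t\notin A)\le\ell_k+e^\alpha\Big(\omega(u)+C\mu(A)\sqrt{\eta h/|u|}\Big).
\]
Average over $t\in[0,T]$ and use \eqref{eq:avg}, \eqref{eq:short} and $\sqrt\eta\le\alpha$. This gives $\int\one_{A^c}\bar G\,d\hat\mu\le CR$. The same bound holds for $G$, since $G\le2\bar G$. Both functions are at most $1+3\alpha$, and their common integral $\hat\mu(E)$ lies between $(1-\alpha)\mu(A)$ and $\mu(A)$. Therefore
\[
\|G-\one_A\|^2_{L^2(\hat\mu)}\le2\|G-\one_A\|_{L^1(\hat\mu)}\le4\int\one_{A^c}G\,d\hat\mu+14\alpha\mu(A)\le CR,
\]
and likewise for $\bar G$. By \eqref{eq:bessel}, $\|b\|^2_{L^2(\mu)}\le CR/T^2\le C\lambda R$.

\smallskip\noindent
\emph{(iv) Conclusion.} Theorem~\ref{thm:core} gives
\[
\mu(A)\le Ce^{10\delta}\Lambda R=Cc_0\big(Q_h(A)/\alpha+\mu(A)\big).
\]
If $Cc_0\le1/2$, then $Q_h(A)\ge\alpha\mu(A)$. This holds for all $A$ with $s\le\mu(A)\le1/2$. For a lazy reversible kernel with this property and an $M$-warm start, the theorem of Lov\'asz and Simonovits \cite[Corollary 1.5]{LS} gives
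\[
\|\nu_0\pi_h^n-\mu\|_{\mathrm{TV}}\le Ms+M(1-\alpha^2/2)^n .
\]
This is at most $\epsilon$ for the stated $n$. Each transition uses at most $N+1\le C_{p,B}\,\alpha^{-2}(\kappa D)^{1/2+1/(2p)}$ gradient evaluations.
\end{proof}

\appendix
\section{Verification of the examples}\label{app}

Write $\mathcal B(y,x)=U(y)-U(x)-\nabla U(x)\cdot(y-x)$. Suppose that $\mathcal B(y,x)\ge k|y-x|^2/2-\delta'$ for all $x,y$, with $k>0$. Then
\[
y\mapsto\sup_x\big\{U(x)+\nabla U(x)\cdot(y-x)+k|y-x|^2/2\big\}
\]
is $k$-strongly convex and lies between $U$ and $U+\delta'$. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL}, (A3) holds with $\lambda=ke^{-\delta'}$.

\smallskip\noindent
\emph{Example~\ref{ex:BEZ}.} With $n=(y-x)/|y-x|$,
\[
\mathcal B(y,x)=\int_0^{|y-x|}(\nabla U(x+sn)-\nabla U(x))\cdot n\,ds .
\]
The integrand is at least $-Ls$ for $s<\mathcal R$ and at least $Ks$ for $s\ge\mathcal R$. Since $K\le L$, we get both $\mathcal B\ge-L\mathcal R^2/2$ and $\mathcal B\ge K|y-x|^2/2-L\mathcal R^2$.

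\smallskip\noindent
\emph{Example~\ref{ex:mix}.} In the coordinates $\Gamma^{-1/2}x$, the potential is half the squared norm minus the logarithmic Laplace transform of a measure supported on a set of diameter at most $\Delta$. The gradient of this transform takes values in the convex hull of the support. With $z=\Gamma^{-1/2}(y-x)$, it follows that
\[
\mathcal B(y,x)\ge|z|^2/2-\Delta|z|\ge\max\big(-\Delta^2/2,\ |z|^2/4-\Delta^2\big).
\]
The derivatives of order $j\ge2$ of the transform are cumulants, and are bounded by $C_j\Delta^j$ with $C_2=1$.

\smallskip\noindent
\emph{Example~\ref{ex:more}.} The first claim holds because $\mathcal B$ is additive in $U$ and commutes with linear substitutions. For the second, let $V_i$ be the translates of $V$, so that $|V_i-U|\le\ell\Delta$. The gradient $\nabla U(x)$ is a convex combination of the $\nabla V_i(x)$, and
\[
\nabla V_i(x)\cdot(y-x)\le V_i(y)-V_i(x)\le U(y)-U(x)+2\ell\Delta .
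\]

\noindent
\emph{The Gaussian initial law.} If $\nabla U(x_0)=0$, then $U(x_0)\le\delta$ by (A2), and so $U(x)\le\delta+L|x-x_0|^2/2$. Since $U\ge0$, the quantity $\log\int e^{-U}$ is at most the differential entropy of $\mu$. By (A3) the covariance of $\mu$ is at most $I_d/\lambda$, so this entropy is at most $\frac d2\log(2\pi e/\lambda)$. Hence $N(x_0,L^{-1}I_d)\le e^\delta(e\kappa)^{d/2}\mu$.

\end{document}
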